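\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\title[Hearing the Shape of a Generic Minkowski Drum]{Hearing the Shape of a \\ Generic Minkowski Drum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Corollary}[Def]{Corollary}
\newtheorem{Example}[Def]{Example}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\renewcommand{\H}{\mathscr{H}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\Sig}{\mathscr{S}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\B}{\mathcal{B}}
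\newcommand{\G}{\mathcal{G}}
\newcommand{\Drums}{\mathfrak{D}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\col}{\mathrm{col}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Span}{span}

\begin{document}

\begin{abstract}
The inverse spectral problem for the fermionic signature operator is studied on bounded
globally hyperbolic domains of the Minkowski plane. It is proved that for any fixed~$m>0$,
the spectra for the masses~$0$ and~$m$ determine a generic domain (in the sense of Baire)
up to a Poincar\'e transformation. The domain is determined among all domains, without
assumptions of regularity, symmetry or closeness. The same is shown for almost every member of a dense
class of lightlike polygons, for which the massless spectrum alone does not suffice.
\end{abstract}

\maketitle
\tableofcontents

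\section{Introduction}
Kac asked whether the eigenvalues of the Dirichlet Laplacian determine a plane domain~\cite{kac}.
The answer is negative in general~\cite{gww}, but inverse spectral geometry draws much of its interest
from the positive answers which hold under genericity assumptions (see for example~\cite{wolpert, zelditch}).
In Lorentzian signature, one must first decide which eigenvalues to listen to.
Finster and M\"uller~\cite{drum} proposed those of the fermionic signature operator, which had been
introduced in~\cite{finite}. For domains in the Minkowski plane, called Minkowski drums, they showed that in the
massless case these eigenvalues give the volume and bound the lengths of curves.
They also found drums which have the same massless spectrum without being isometric.
Accordingly, their reconstruction theorems require the operator itself, acting
on the spinors on a Cauchy surface. They observed that a non-zero mass brings further geometric
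quantities into the spectrum, but it remained open whether eigenvalues can determine the shape of a drum.

Here we show that they do so generically, and that a single non-zero mass is all that must be added to the massless
spectrum. We first describe the problem in elementary terms (Section~\ref{secdrum}) and state the results
(Section~\ref{secsummary}). Section~\ref{secmethod} explains the method and its relation to earlier work,
and Section~\ref{secoutlook} lists what is left open.

\subsection{The Spectra of a Minkowski Drum} \label{secdrum}
We equip~$\R^{1,1}$ with the metric~$dt^2-dx^2$. A subset is {\em{causally convex}} if it contains
every causal curve whose end points it contains. By a {\em{Minkowski drum}}, or simply a drum, we mean a
bounded, open and causally convex set~$\M \subset \R^{1,1}$. Such a set is globally hyperbolic.
We do not require it to be connected, and we impose no condition on its boundary.
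The simplest drums are the {\em{causal diamonds}}, i.e.\ the rectangles with lightlike sides.
Two drums are {\em{congruent}} if they are related by an isometry of~$\R^{1,1}$, reflections in space and time
included.

For a mass~$m \geq 0$, the Dirac equation for~$\psi=(\psi_L, \psi_R) : \M \rightarrow \C^2$ reads
\[ i (\partial_t-\partial_x)\, \psi_L = m\, \psi_R \:,\qquad i (\partial_t+\partial_x)\, \psi_R = m\, \psi_L \:. \]
Its solutions form a Hilbert space with the scalar product
\[ (\psi | \phi) = 2 \pi \int_{\mathscr{N}} \Big( \overline{\psi_L}\, \phi_L\: d(x+t)
+ \overline{\psi_R}\, \phi_R\: d(x-t) \Big) \:. \]
Here~$\mathscr{N}$ is a Cauchy surface of~$\M$, oriented from left to right; the integral does not depend on its choice.
The {\em{fermionic signature operator}}~$\Sig_m$ is defined on this Hilbert space by
\[ (\psi \,|\, \Sig_m \phi) = \int_\M \big( \overline{\psi_L}\, \phi_R + \overline{\psi_R}\, \phi_L \big)\: dt\, dx \:. \]
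It is compact and self-adjoint, and its spectrum is symmetric about the origin
(see~\cite{drum} or Lemma~\ref{lemmakernel}). We write
\[ \sigma_m(\M) = (\lambda_1 \geq \lambda_2 \geq \cdots) \]
for the sequence of its positive eigenvalues, repeated according to multiplicity and continued by zeros if there are
only finitely many. Congruent drums have the same spectra. Our concern is the converse.

\begin{Def} Let~$m>0$. A drum~$\M$ is {\bf{$m$-audible}} if every drum~$\M'$ with
\[ \sigma_0(\M') = \sigma_0(\M) \qquad \text{and} \qquad \sigma_m(\M') = \sigma_m(\M) \]
is congruent to~$\M$.
\end{Def}

\subsection{Summary of Results} \label{secsummary}
For a causal diamond~$D$, let~$\Drums(D)$ be the set of all drums contained in~$D$, the empty one included.
Taking the area of the symmetric difference as the distance, $\Drums(D)$ is a compact metric space
(Lemma~\ref{lemmacompact}). Our main result is the following.

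\begin{Thm} \label{thmgeneric}
For every~$m>0$ and every causal diamond~$D$, the $m$-audible drums form a dense $G_\delta$-subset
of~$\Drums(D)$. So do the drums which are both connected and $m$-audible.
\end{Thm} \noindent
The competing drum~$\M'$ is arbitrary. It need not be generic or connected, and it need not lie in~$D$.

The theorem rests on a concrete result for polygons. A {\em{stack}} is a connected drum obtained by placing
finitely many causal diamonds side by side along parallel lightlike lines, each being displaced against the previous one
in such a way that no two of the remaining sides are aligned. It is {\em{thick}} if the displacements are small
enough for any three consecutive diamonds to be crossed by one light ray (see Definition~\ref{defstack}).
The lightlike lines through the corners cut the stack into cells. The coordinate widths and heights of the cells
are its {\em{side parameters}}, and the arrangement of the cells is its {\em{pattern}}.
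Every drum can be approximated by thick stacks.

\begin{Thm} \label{thmstack}
A thick stack whose side parameters are algebraically independent over~$\Q$ is $m$-audible for all
but countably many~$m>0$. For any fixed~$m>0$ and any fixed pattern, Lebesgue almost every thick stack is $m$-audible.
\end{Thm} \noindent
The second spectrum cannot be dispensed with here: almost every thick stack lies in a continuous family of
non-congruent stacks with the same massless spectrum (Example~\ref{exfamily}).

Finally, the mass zero can be traded for infinitely many other masses, and
finitely many eigenvalues give the shape approximately.

\begin{Corollary} \label{corstable} Let~$\M$ be $m$-audible.
\begin{itemize}
\item[(i)] If~$\sigma_{m'}(\M') = \sigma_{m'}(\M)$ for all~$m'$ in a bounded infinite set of positive masses, then the
drum~$\M'$ is congruent to~$\M$.
\item[(ii)] For every causal diamond~$D$ and every~$\varepsilon>0$ there are~$k \in \N$ and~$\delta>0$ with the following
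property. If the first~$k$ entries of~$\sigma_0(\M')$ and~$\sigma_m(\M')$ for a drum~$\M' \subset D$ are within~$\delta$ of
those of~$\M$, then~$\M'$ is congruent to a drum which differs from~$\M$ by a set of area less than~$\varepsilon$.
\end{itemize}
\end{Corollary}

\subsection{The Method and Earlier Work} \label{secmethod}
The two spectra play different roles. The massless operator has finite rank precisely if the drum is a lightlike polygon.
If it has~$K$ positive eigenvalues, the polygon depends on at most~$3K-2$ parameters, and stacks attain this bound
(Section~\ref{secmassless}). Thus a competitor of a stack is again a polygon, with no more parameters than the stack.

For~$m>0$, the small eigenvalues of a polygon behave like the reciprocal eigenvalues of a quantum graph.
Its edges are the lightlike strips of the polygon, and its edge lengths are proportional to their areas. More precisely, the
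Fredholm determinant is asymptotic to a trigonometric polynomial in these areas (Section~\ref{secmassive}).
For a generic stack, the frequencies of this polynomial account for all~$3K-2$ parameters.
Only countably many competitors remain, and analyticity in the mass allows us to assume that
they are isospectral for all masses. The limit~$m \rightarrow 0$ of the trigonometric polynomial then
yields a determinantal polynomial, from which we recover the stack algebraically. The passage to generic drums is a
compactness argument (Section~\ref{secreconstruct}).

The finite rank for polygons, the volume formula and the symmetry of the spectrum are due to~\cite{drum}.
That a quantum graph with rationally independent edge lengths can be heard was shown by Gutkin and Smilansky~\cite{gs},
and viewing its secular determinant as a function on a torus goes back to Barra and Gaspard~\cite{bg}
(see also~\cite{cdv}). We borrow these ideas. The theorem of~\cite{gs} does not apply here, because our edge lengths satisfy a
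relation and our secular function depends transcendentally on the mass and on the shape.
Forcing a competitor to be generic by counting parameters is familiar from distance geometry~\cite{gtt}.
Lemma~\ref{lemmasinkhorn} is the uniqueness part of Sinkhorn's theorem~\cite{sinkhorn}.
The use of two spectra recalls Borg's theorem for Sturm-Liouville operators~\cite{borg}, although the mechanism is different.

Other approaches to Lorentzian spectral geometry have led to a trace formula on stationary space-times~\cite{sz},
to a spectral action~\cite{dw}, to spectral invariants of causal sets~\cite{ylk} and to a conjectural Weyl law
for the causal propagator~\cite{jy}. As far as we know, the causal diamonds, for which~$\Sig_0$ has
rank two, were until now the only drums which could be recognized from their eigenvalues.

\subsection{Outlook: Smooth Boundaries, One Mass and Curvature} \label{secoutlook}
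Genericity in Theorem~\ref{thmgeneric} refers to the space of all drums. The theorem makes no assertion about
any given drum with smooth spacelike boundary, and we do not know whether all connected drums are $m$-audible.
(Disconnected drums can fail trivially, because their components can be rearranged.)
Nor do we know whether~$\sigma_m$ alone determines a generic drum for~$m>0$. Our proof needs the massless spectrum to confine
the competitors to a finite-dimensional family. This step fails on curved surfaces, where the conformal factors of finite rank
form an infinite-dimensional family, and we have no substitute for it in higher dimensions.

\section{Preliminaries}
\subsection{Drums in Light-Cone Coordinates}
From now on we use the coordinates~$u=t+x$ and~$v=t-x$, and~$|\,.\,|$ denotes the area with respect to~$du\,dv$.
A set is causally convex if with any two points~$(u_1,v_1)$ and~$(u_2,v_2)$, where~$u_1 \leq u_2$ and~$v_1 \leq v_2$,
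it contains the rectangle~$[u_1,u_2] \times [v_1,v_2]$. Hence different components of a drum have disjoint projections to either axis.
Moreover, the non-empty sections
\[ \M^v = \{u \,:\, (u,v) \in \M\} = \big( \alpha(v), \beta(v) \big) \]
are intervals whose end points are non-increasing in~$v$. If two sections intersect, then all sections in between are non-empty.
After a translation, a causal diamond has the form~$D = (0,u_*) \times (0,v_*)$.

\begin{Lemma} \label{lemmacompact}
With the distance~$|\M \triangle \M'|$, the set~$\Drums(D)$ is a compact metric space.
\end{Lemma}
\begin{proof} Every point of~$\M$ has open subsets of~$\M$ in its past and in its future. If~$|\M \triangle \M'|=0$, then~$\M'$ meets
both and hence contains the point. Thus the distance separates drums.

If~$\M^v$ is empty, we let~$\alpha(v)=\beta(v)$ be the supremum of the numbers~$u$ with~$(u,v') \in \M$ for some~$v'>v$, or
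zero if there are none. This gives non-increasing functions~$\alpha \leq \beta$ from~$(0,v_*)$ to~$[0,u_*]$.
Conversely, any two such functions define the drum~$\{ \alpha(v-) < u < \beta(v+) \}$, and $L^1$-convergence of the functions implies
convergence of the drums. Compactness now follows from Helly's selection theorem.
\end{proof}

\subsection{The Kernel of the Fermionic Signature Operator}
Setting~$\kappa=m/2$ and~$\psi=(a,-ib)$, the Dirac equation becomes the real system
\[ \partial_v a = -\kappa\, b\:,\qquad \partial_u b = \kappa\, a \:. \]
Let
\[ E(y) = \sum_{k=0}^\infty \frac{(-\kappa^2 y)^k}{(k!)^2} \:, \qquad \text{so that} \qquad (y E')' = -\kappa^2 E \:. \]
The solution in~$D$ with the values~$a_0(u)=a(u,0)$ and~$b_0(v)=b(0,v)$ on the past sides is
\beq \label{goursat}
\begin{split}
a(u,v) &= a_0(u) + \int_0^u v\, E'\big(v(u-s)\big)\, a_0(s)\, ds - \kappa \int_0^v E\big(u(v-r)\big)\, b_0(r)\, dr \\
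b(u,v) &= b_0(v) + \int_0^v u\, E'\big(u(v-r)\big)\, b_0(r)\, dr + \kappa \int_0^u E\big(v(u-s)\big)\, a_0(s)\, ds \:,
\end{split}
\eeq
as one checks by differentiation. The one-form~$|a|^2 du - |b|^2 dv$ is closed. Therefore the map~$\psi \mapsto (a_0,b_0)$ identifies the
solution space on~$D$ with
\[ \H = L^2(0,u_*) \oplus L^2(0,v_*)\:, \]
and~$(\psi|\psi) = 2 \pi \,\|(a_0,b_0)\|^2$. For~$\M \in \Drums(D)$ we define an operator~$S_m=S_m(\M)$ on~$\H$ by
\beq \label{Sdef}
\big\langle (a_0,b_0),\, S_m\, (\tilde{a}_0, \tilde{b}_0) \big\rangle = i \int_\M \big( \overline{b}\, \tilde{a} - \overline{a}\, \tilde{b} \big)\: du\, dv \:.
\eeq
A Cauchy surface of~$\M$ can be extended to an achronal curve joining the left and right corners of~$D$, and
solutions whose data vanish on the Cauchy surface vanish on~$\M$. Hence~$S_m$ is the direct sum of~$4 \pi \Sig_m$ and a zero operator.
In particular, the non-zero spectrum does not depend on~$D$, and it is the union of the non-zero spectra of the components of~$\M$.

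\begin{Lemma} \label{lemmakernel}
The operator~$S_m$ is~$i$ times a real antisymmetric Hilbert-Schmidt operator, which is an entire function of~$m$.
Moreover, there is a constant~$C=C(m,D)$ such that
\beq \label{cont}
\| S_m(\M) - S_m(\M') \| \leq C\, |\M \triangle \M'|^{\frac{1}{2}} \qquad \text{for all~$\M, \M' \in \Drums(D)$}\:.
\eeq
\end{Lemma}
\begin{proof} Inserting~\eqref{goursat} into~\eqref{Sdef} gives~$S_m = i\,(G-G^T)$, where~$G$ is the kernel of the form~$\int_\M \overline{b}\, \tilde{a}$.
Let the indices~$L, R$ refer to the two summands of~$\H$, with variables~$s,s'$ and~$r,r'$, respectively, and
let~$\Theta$ be the Heaviside function. Then
\begin{align*}
G_{LL}(s,s') &= \kappa\, \Theta(s'-s) \int \chi_\M(s',v)\, E\big(v(s'-s)\big)\, dv \\
&\quad + \kappa \int_{\M \cap \{u>s,\, u>s'\}} v\, E\big(v(u-s)\big)\, E'\big(v(u-s')\big)\, du\, dv \\
G_{RR}(r,r') &= -\kappa\, \Theta(r-r') \int \chi_\M(u,r)\, E\big(u(r-r')\big)\, du \\
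&\quad - \kappa \int_{\M \cap \{v>r,\, v>r'\}} u\, E'\big(u(v-r)\big)\, E\big(u(v-r')\big)\, du\, dv \\
G_{RL}(r,s) &= \chi_\M(s,r) + \int_s^{u_*} \chi_\M(u,r)\, r\, E'\big(r(u-s)\big)\, du \\
&\quad + \int_r^{v_*} \chi_\M(s,v)\, s\, E'\big(s(v-r)\big)\, dv \\
&\quad + \int_{\M \cap \{u>s,\, v>r\}} uv\, E'\big(u(v-r)\big)\, E'\big(v(u-s)\big)\, du\, dv \\
G_{LR}(s,r) &= -\kappa^2 \int_{\M \cap \{u>s,\, v>r\}} E\big(v(u-s)\big)\, E\big(u(v-r)\big)\, du\, dv \:.
\end{align*}
These kernels are real, bounded and entire in~$\kappa$, which proves the first claim.

For data of norm one, \eqref{goursat} gives~$|a| \leq |a_0(u)| + C$ and~$|b| \leq |b_0(v)|+C$.
Thus the product~$ab$ is bounded in~$L^2(D)$, and~\eqref{cont} follows from the Schwarz inequality.
\end{proof}

The lemma shows that the spectrum is symmetric. It is encoded in the regularized determinant
(for which we refer to~\cite[Chapter~9]{simon})
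\[ F_m(z) := {\det}_2 (1-z S_m) = \prod_k \big( 1 - (4 \pi \lambda_k z)^2 \big) \:, \]
an entire function of~$(m,z)$. We record a consequence.

\begin{Corollary} \label{corallmass}
If two drums have the same spectrum~$\sigma_m$ for a set of masses with a finite accumulation point, then they
have the same spectrum for all~$m \geq 0$.
\end{Corollary}

The spectra are invariant under translations and boosts. The reflections~$(u,v) \mapsto (v,u)$ and~$(u,v) \mapsto (-u,-v)$ act on
solutions by~$(a,b) \mapsto (b,-a)$ and~$(a,b) \mapsto (a,-b)$. They preserve~$\Sig_m$ up to sign, and hence they preserve~$\sigma_m$.
Rescaling the coordinates by a factor~$\tau>0$ gives~$\sigma_m(\tau \M) = \tau\, \sigma_{\tau m}(\M)$. Therefore
\beq \label{scale}
\text{$\tau \M$ is $m$-audible} \quad \Longleftrightarrow \quad \text{$\M$ is $\tau m$-audible}\:.
\eeq

\section{The Massless Case} \label{secmassless}
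\subsection{Hearing Simple Domains}
For~$m=0$ we have
\beq \label{S0}
S_0 = i \begin{pmatrix} 0 & -T^* \\ T & 0 \end{pmatrix} \qquad \text{with} \qquad (T a_0)(v) = \int_{\M^v} a_0(u)\, du \:.
\eeq
In particular, $\tr (S_0^2) = 2\, |\M|$, so that~$\sigma_0$ determines the area (this is~\cite[Proposition~2.10]{drum}).
Following~\cite{drum}, we call a drum a {\em{simple domain}} if it is a finite union of causal diamonds, up to a set of measure zero.
The operator~$T$ then has finite rank. The converse also holds.

\begin{Lemma} \label{lemmasimple}
A drum is a simple domain if and only if~$\sigma_0$ has only finitely many non-zero entries.
\end{Lemma}
\begin{proof} Suppose that~$T$ has finite rank. Then for almost all~$v$, the characteristic function of~$\M^v$ lies in a
fixed finite-dimensional subspace of~$L^2$. Such a subspace contains only finitely many characteristic functions, because all
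of them are measurable with respect to the finite algebra generated by a maximal linearly independent family among them.
By monotonicity, the set of~$v$ for which~$\M^v$ equals a given non-empty interval is itself an interval.
\end{proof}

We refer to the rank~$K$ of~$T$ as the {\em{rank}} of the simple domain. It is additive over components.

Now let~$\M$ be a connected simple domain, and let~$D$ be the smallest causal diamond containing it.
We decompose~$(0,v_*)$ into the maximal intervals on which~$\M^v$ is constant. The corresponding parts of~$\M$ are its {\em{rows}}.
We number them~$i=1,\ldots,n$ in the order of decreasing~$v$. The $i^\text{th}$ row has a height~$h_i$ and a section~$(\alpha_i, \beta_i)$.
These sections are distinct, the sequences~$\alpha_i$ and~$\beta_i$ are non-decreasing, and~$\alpha_{i+1}<\beta_i$.
Interchanging~$u$ and~$v$ defines the {\em{columns}}. They lie between consecutive points of the set of all~$\alpha_i$ and~$\beta_i$.
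We number them~$j=1,\ldots,p$ in the order of increasing~$u$ and denote their widths by~$w_j$.
The numbers~$h_i$ and~$w_j$ are the {\em{side parameters}}.

The {\em{pattern}}~$\chi$ is the $n \times p$-matrix with~$\chi_{ij}=1$ if row~$i$ meets column~$j$, and~$\chi_{ij}=0$ otherwise.
On the normalized characteristic functions of the above intervals, $T$ has the matrix
\beq \label{Tmatrix}
T_{ij} = \chi_{ij}\, \sqrt{h_i w_j} \:,
\eeq
and it vanishes on their orthogonal complement. Thus~$K$ is the rank of~$\chi$.
The lengths and the areas of the rows and columns are
\[ \rho_i = \sum_j \chi_{ij}\, w_j\:,\quad R_i = h_i\, \rho_i \qquad \text{and} \qquad
\ell_j = \sum_i \chi_{ij}\, h_i \:,\quad C_j = w_j\, \ell_j \:. \]
Rows and columns together are called {\em{strips}}. There are~$N=n+p$ of them. We collect their areas in the
vector~$c=(R,C) \in \R^N$, whose components we denote by~$c_\nu$. Since~$\sum_i R_i = |\M| = \sum_j C_j$, this vector lies in the hyperplane
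\[ Z = \Big\{ \theta = (\theta^\row, \theta^\col) \in \R^n \times \R^p \::\: \sum\nolimits_i \theta^\row_i = \sum\nolimits_j \theta^\col_j \Big\} \:. \]

\begin{Lemma} \label{lemmacount}
A connected simple domain of rank~$K$ has at most~$3K-1$ strips.
\end{Lemma}
\begin{proof} Consider the graph whose vertices are the~$p+1$ end points of the sections, and which has an edge joining~$\alpha_i$ to~$\beta_i$
for each row. Let~$\gamma$ be its number of components. The derivative of the characteristic function of~$(\alpha_i, \beta_i)$
is~$\delta_{\alpha_i} - \delta_{\beta_i}$. Hence~$K$ is the rank of the oriented incidence matrix,
\beq \label{rank}
K = p+1-\gamma \:.
\eeq
Take a component with~$k$ vertices, and label them~$1,\ldots,k$ in increasing order. Note that~$k \geq 2$. The sum of the two labels of an edge lies
between~$3$ and~$2k-1$, and it increases strictly with the row index. So the component has at most~$2k-3$ edges.
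Summing over the components gives~$n \leq 2(p+1) - 3 \gamma = 2K - \gamma$. Adding~$p=K+\gamma-1$ gives the result.
\end{proof}

\begin{Lemma} \label{lemmasinkhorn}
A connected simple domain is determined by its pattern and its vector~$c$, up to translations and boosts.
\end{Lemma}
\begin{proof} As a function of the variables~$\log h_i$ and~$\log w_j$, the area~$\sum_{i,j} \chi_{ij} h_i w_j$ has the gradient~$c$.
Its second derivative in the direction~$(\xi, \eta)$ is~$\sum_{i,j} \chi_{ij} h_i w_j (\xi_i+\eta_j)^2$. By connectedness, this is positive unless
all~$\xi_i$ and~$-\eta_j$ coincide, which is the direction of a boost. Hence the gradient takes the same value at two points only if they differ by a boost.
\end{proof}

\subsection{Stacks}
\begin{Def} \label{defstack}
A connected simple domain is a {\bf{stack}} if the~$2n$ numbers~$\alpha_i$, $\beta_i$ are pairwise distinct.
A stack is {\bf{thick}} if~$n \geq 3$ and~$\alpha_{i+2} < \beta_i$ for~$i=1,\ldots,n-2$.
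\end{Def} \noindent
For a stack, $p=2n-1$ and~$\gamma=n$ in~\eqref{rank}. Thus
\[ n=K\:,\qquad p=2K-1 \:,\qquad N = 3K-1\:, \]
so that the bound of Lemma~\ref{lemmacount} is attained.

\begin{Example} \label{exfamily} {\bf{(Isospectral stacks)}} {\em{
The smallest thick stacks have the pattern
\[ \chi = \begin{pmatrix} 1 & 1 & 1 & 0 & 0 \\ 0 & 1 & 1 & 1 & 0 \\ 0 & 0 & 1 & 1 & 1 \end{pmatrix} . \]
Up to boosts, they depend on seven parameters, but they have only three positive massless eigenvalues.
In general, fixing the boost by the condition~$\sum h_i = \sum w_j$, the stacks of a given pattern form a manifold of dimension~$3K-2$,
which each congruence class meets in finitely many points. The massless spectrum is determined by the~$K$ coefficients of the characteristic polynomial
of~$T T^*$, and these are polynomials in the side parameters. By the constant rank theorem, almost every stack lies on a submanifold of dimension at least~$2K-2$
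on which~$\sigma_0$ is constant. \hfill $\Diamond$ }}
\end{Example}

\begin{Lemma} \label{lemmadense}
The thick stacks with algebraically independent side parameters and closure in~$D$ are dense in~$\Drums(D)$.
One may require in addition that their projection to the $u$-axis has length greater than any given number below~$u_*$.
\end{Lemma}
\begin{proof} Approximate the functions~$\alpha \leq \beta$ from the proof of Lemma~\ref{lemmacompact} in~$L^1$ by continuous, strictly decreasing
functions~$\alpha<\beta$ from~$[0,v_*]$ to~$(0,u_*)$. We can arrange that~$\alpha(v_*)$ is close to zero and~$\beta(0)$ is close to~$u_*$.
Divide~$[0,v_*]$ into~$n$ equal parts and replace~$\alpha$ and~$\beta$ by their values at the midpoints. For large~$n$, uniform continuity
gives~$\alpha_{i+2}<\beta_i$. A small perturbation makes the end points distinct, moves the closure into~$D$ and makes the side parameters algebraically independent.
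\end{proof}

For a stack, let~$\chi_j \in \R^K$ be the $j^\text{th}$ column of the pattern and~$I_j \subset \{1,\ldots,K\}$ its support.
Each~$I_j$ is a non-empty interval of integers. We set~$\chi_0=\chi_{p+1}=0$ and denote the standard basis vectors by~$e_i$.
Then~$\chi_{j+1}-\chi_j$ equals~$e_i$ where row~$i$ begins and~$-e_i$ where it ends. The rows begin and end in their natural order.
In particular, $\min I_j$ and~$\max I_j$ are non-decreasing in~$j$, and the sets~$I_j$ are distinct.

\begin{Lemma} \label{lemmacomb} Every stack has the following properties.
\begin{itemize}
\item[(i)] The matrices~$\chi_j \chi_j^T$, $j=1,\ldots,p$, are linearly independent.
\item[(ii)] There is no non-trivial splitting~$\R^K = E_1 \oplus E_2$ such that each~$\chi_j$ lies in~$E_1$ or in~$E_2$.
\item[(iii)] The sets~$I_j$ and~$I_k$ differ by exactly one element if and only if~$|j-k|=1$.
\item[(iv)] Call the column~$j$ {\em{minor}} if~$I_j$ is contained in~$I_{j-1}$ or in~$I_{j+1}$. In this case, the vectors~$\chi_k$
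with~$I_k \subset I_j$ are linearly independent. If the stack is thick, any two consecutive rows meet a common minor column.
\end{itemize}
\end{Lemma}
\begin{proof} (i) In a non-trivial linear combination, choose~$I_j$ maximal under inclusion among the terms which occur.
No other term contributes to the entry~$(\min I_j, \max I_j)$.

(ii) We may assume that~$\chi_1, \ldots, \chi_j \in E_1$ and~$\chi_{j+1} \in E_2$ for some~$1 \leq j<p$.
If~$\chi_{j+1}=\chi_j-e_i$, then row~$i$ has begun earlier, so that~$e_i \in E_1$. Hence~$\chi_{j+1} \in E_1 \cap E_2$, which is impossible.
Thus~$\chi_{j+1}=\chi_j+e_i$. The projection~$\Pi$ onto~$E_1$ along~$E_2$ then gives~$\Pi e_i = -\chi_j$, a non-zero vector supported on indices less than~$i$.
Where row~$i$ ends, we have~$e_i = \chi_k - \chi_{k+1}$, and both vectors are supported on indices at least~$i$. Since~$\Pi$ fixes or annihilates each of them,
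$\Pi e_i$ is also supported on indices at least~$i$, a contradiction.

(iii) Let~$j<k$. If no row both begins and ends between the two columns, then~$I_j$ and~$I_k$ differ by~$k-j$ elements.
Otherwise~$k-j \geq 2$ and the two sets are disjoint, so that they differ by at least two elements.

(iv) Suppose that~$I_j \subset I_{j+1}$. Then~$\max I_k > \max I_j$ for~$k>j$. Hence~$I_k \subset I_j$ implies~$k \leq j$ and~$\min I_k = \min I_j$.
The characteristic functions of distinct intervals with a common left end are linearly independent. The case~$I_j \subset I_{j-1}$ is symmetric.
In a thick stack, the overlap~$(\alpha_{i+1}, \beta_i)$ of rows~$i$ and~$i+1$ contains the point~$\alpha_{i+2}$ if~$i \leq K-2$, and the point~$\beta_{K-2}$
if~$i=K-1$. Both columns adjacent to this point meet the two rows, and one of them is minor.
\end{proof}

\section{The Massive Case} \label{secmassive}
In this section~$\M$ is any connected simple domain, and~$D$ is the smallest causal diamond containing it.

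\subsection{Decomposition of the Kernel}
The strips divide the past sides of~$D$ into~$N$ intervals. Mapping each of them affinely and increasingly to~$(0,1)$, we identify~$\H$ unitarily
with~$L^2(0,1)^N$. Operators on~$\H$ then have~$N \times N$ blocks. Let~$V$ be the operator on~$L^2(0,1)$ with
the kernel~$\frac{i}{2} \sgn(s'-s)$, i.e.
\[ (Vf)(s) = \frac{i}{2} \int_s^1 f(s')\, ds' - \frac{i}{2} \int_0^s f(s')\, ds' \:. \]
It is the inverse of~$i \partial_s$ with antiperiodic boundary conditions. Its eigenvalues are~$1/((2k+1) \pi)$, $k \in \Z$, and therefore
\beq \label{detV}
{\det}_2(1-\vartheta V) = \cos(\vartheta/2) \qquad \text{for~$\vartheta \in \C$}\:.
\eeq

\begin{Lemma} \label{lemmadecomp} We have
\[ S_m = m \bigoplus_{\nu=1}^N c_\nu V + B(m)\:, \]
where each block of the kernel of~$B(m)$ is an entire function of~$m$ with values in the Sobolev space~$W^{2,2}((0,1)^2)$.
In the expansion~$B(m) = S_0 + m B_1 + \O(m^2)$, each block of the kernels of~$S_0$ and~$B_1$ is constant.
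\end{Lemma}
\begin{proof} We use the formulas in the proof of Lemma~\ref{lemmakernel}. Let each of the two variables range over the interval of one strip. If both strips are the same,
we also fix the order of the two variables. Then the factors~$\Theta$ and~$\chi_\M(s,r)$ are constant. The integrals are finite sums of integrals of entire
functions over intervals and rectangles, whose end points are fixed or equal to one of the variables. So on each such piece, the kernel of~$G-G^T$
extends to an entire function of both variables and~$\kappa$. This settles the regularity of the off-diagonal blocks.

Let~$s<s'$ belong to the column~$j$. As~$s'-s \rightarrow 0$, the double integrals cancel in~$G_{LL}(s,s')-G_{LL}(s',s)$, and the remaining term
tends to~$\kappa \ell_j$. By antisymmetry, the whole diagonal block of~$G-G^T$ has the form
\[ \kappa\, \ell_j \sgn(s'-s) + (s'-s)\: g\big( \min(s,s'), \max(s,s'), \kappa \big) \]
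with an entire function~$g$. The second summand is continuously differentiable and smooth on either side of the diagonal. Hence it lies in~$W^{2,2}$, and it is entire in~$\kappa$
with values in this space. The first summand, multiplied by~$i$ and transformed to~$(0,1)$, is the kernel of~$2 \kappa\, \ell_j w_j V = m\, C_j V$.
In the same way, the diagonal block of the row~$i$ has the singular part~$\kappa \rho_i \sgn(r'-r)$, which gives~$m R_i V$.

Finally, $E=1+\O(\kappa^2)$ and~$E'=\O(\kappa^2)$. So up to errors~$\O(\kappa^2)$, the kernel~$G$ consists of~$\chi_\M(s,r)$ and the two terms
\[ \kappa\, \Theta(s'-s) \int \chi_\M(s',v)\, dv \:,\qquad -\kappa\, \Theta(r-r') \int \chi_\M(u,r)\, du \:. \]
Apart from the singular parts just removed, they are constant on each block.
\end{proof}

We next factorize~$B(m)$. Regarding~$\xi \in \C$ as a constant function, we set
\[ \Gamma \::\: \H \oplus \C^N \rightarrow \H \:,\qquad \Gamma(f,\xi) = (V f_\nu + \xi_\nu)_{\nu=1,\ldots,N} \:. \]
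This operator is Hilbert-Schmidt. It is an isomorphism onto~$W^{1,2}(0,1)^N$, because a function~$\phi \in W^{1,2}(0,1)$ is written uniquely as~$Vf+\xi$
with~$f=i \phi'$ and~$\xi=(\phi(0)+\phi(1))/2$. The space~$W^{2,2}((0,1)^2)$ embeds continuously into the Hilbert tensor product~$W^{1,2}(0,1) \otimes W^{1,2}(0,1)$.
Consequently,
\beq \label{factor}
B(m) = \Gamma\, \B(m)\, \Gamma^* \:,\qquad \B(m) = \B_0 + m\, \B_1 + \O(m^2) \:,
\eeq
where~$\B(m)$ is an entire function with values in the Hilbert-Schmidt operators on~$\H \oplus \C^N$.
Since constant kernels correspond to operators on the summand~$\C^N$, the operators~$\B_0$ and~$\B_1$ are $N \times N$-matrices, extended by zero.
The matrix~$\B_0$ is given by~\eqref{S0} and~\eqref{Tmatrix} and has rank~$2K$.
By~\eqref{factor}, the operator~$B(m)$ is trace class. Its trace vanishes because its kernel is antisymmetric.

\subsection{Asymptotics of the Fredholm Determinant}
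For~$\theta \in \C^N$ with~$\cos(\theta_\nu/2) \neq 0$ for all~$\nu$, we introduce on~$\H \oplus \C^N = (L^2(0,1) \oplus \C)^N$ the Hilbert-Schmidt operator
\[ \G(\theta) = \bigoplus_{\nu=1}^N \frac{1}{c_\nu} \begin{pmatrix} -V & -\mathbf{1} \\ -\mathbf{1}^* & 2 \tan(\theta_\nu/2) \end{pmatrix} , \]
where~$\mathbf{1} : \C \rightarrow L^2(0,1)$ is the inclusion of the constants. For~$m>0$ we define the {\em{secular function}}
\beq \label{Pdef}
P_m(\theta) = \det \Big( 1 - \frac{1}{m}\, \G(\theta)\, \B(m) \Big)\: \prod_{\nu=1}^N \cos(\theta_\nu/2) \:.
\eeq
Each~$\tan(\theta_\nu/2)$ multiplies an operator of rank one, so the determinant is affine in it. Hence~$P_m$ is a trigonometric polynomial,
\beq \label{trig}
P_m(\theta) = \sum_{\epsilon \in \{\pm 1\}^N} p_\epsilon(m)\: e^{\frac{i}{2}\, \epsilon \cdot \theta} \:.
\eeq
The coefficients can be computed from finitely many values of~$P_m$. They are therefore real analytic in~$m>0$.

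\begin{Prp} \label{prpasy} For every~$m>0$,
\[ F_m(z) - P_m(mzc) \rightarrow 0 \qquad \text{as~$z \rightarrow \infty$ along the line~$\im z=1$}\:. \]
\end{Prp}
\begin{proof} Set~$\theta=mzc$ and~$V_c = m \bigoplus_\nu c_\nu V$. We factor~$1-z V_c$ out of~$1-zS_m$ and use~\eqref{detV}, \eqref{factor},
the relation~$\tr B(m)=0$ and the cyclic invariance of the determinant. This gives
\[ F_m(z) = \det \Big( 1 - \frac{1}{m}\, \tilde{\G}(z)\, \B(m) \Big) \prod_{\nu=1}^N \cos(\theta_\nu/2) \:,\qquad
\tilde{\G}(z) := mz\, \Gamma^* (1-zV_c)^{-1}\, \Gamma \:. \]
The operator~$\tilde{\G}(z)$ is a direct sum over the strips. To compute it, note that
\[ g_\vartheta := (1-\vartheta V)^{-1} \mathbf{1} \qquad \text{is the function} \qquad g_\vartheta(s) = \frac{e^{-i \vartheta (s-1/2)}}{\cos(\vartheta/2)} \:. \]
Indeed, $g_\vartheta' = -i \vartheta g_\vartheta$ and~$g_\vartheta(0)+g_\vartheta(1)=2$. It follows that
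\begin{align*}
\vartheta\, \mathbf{1}^* (1-\vartheta V)^{-1} \mathbf{1} &= 2 \tan(\vartheta/2) \\
\vartheta\, V (1-\vartheta V)^{-1} \mathbf{1} &= -\mathbf{1} + g_\vartheta \\
\vartheta\, V (1-\vartheta V)^{-1} V &= -V + (V^{-1}-\vartheta)^{-1} \:,
\end{align*}
and thus
\[ \tilde{\G}(z) - \G(\theta) = \bigoplus_{\nu=1}^N \frac{1}{c_\nu}
\begin{pmatrix} (V^{-1}-\theta_\nu)^{-1} & g_{\theta_\nu} \\ \big(g_{\overline{\theta_\nu}}\big)^* & 0 \end{pmatrix} . \]
On the line~$\im z=1$, the imaginary part of~$\theta_\nu$ is a positive constant. Hence~$\cos(\theta_\nu/2)$, its reciprocal and~$\tan(\theta_\nu/2)$ are bounded.
The functions~$g_{\theta_\nu}$ and~$g_{\overline{\theta_\nu}}$ are bounded and converge weakly to zero by the Riemann-Lebesgue lemma.
The resolvent converges weakly to zero, and its squared Hilbert-Schmidt norm~$\sum_k |(2k+1) \pi - \theta_\nu|^{-2}$ stays bounded.
So~$\tilde{\G}(z)$ and~$\G(\theta)$ are bounded in the Hilbert-Schmidt norm, and their difference converges weakly to zero.

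If~$\B$ has finite rank, then~$\det(1-\G \B)$ is a polynomial in finitely many matrix elements of~$\G$. For such~$\B$ we conclude that
\[ \det \big(1-\tilde{\G}(z)\, \B \big) - \det \big( 1-\G(\theta)\, \B \big) \rightarrow 0 \:. \]
The determinant is Lipschitz continuous on bounded sets of trace class operators (see~\cite[Chapter~3]{simon}).
Therefore both terms are locally Lipschitz functions of~$\B$ in the Hilbert-Schmidt norm, uniformly in~$z$.
By approximation, the convergence extends to~$\B=\B(m)/m$.
\end{proof}

A finite sum of exponentials~$e^{i \omega z}$ with real frequencies~$\omega$ which tends to zero along a horizontal line vanishes identically, as one sees by taking mean values.
Since~$F_m$ is multiplicative over components, we obtain the following invariant.

\begin{Corollary} \label{corsecular}
For a simple domain, the spectrum~$\sigma_m$ determines the product of the functions~$z \mapsto P_m(mzc)$ of its components.
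\end{Corollary}

\subsection{The Limit of Small Mass}
The coefficients in~\eqref{trig} are hard to compute. Their leading behavior for small mass, however, contains a simple polynomial.
For sets~$I$ of rows and~$J$ of columns, let~$\chi_{IJ}$ be the corresponding submatrix of the pattern, and set
\beq \label{qdef}
q(\theta) = \sum_{\# I = \# J = K} (\det \chi_{IJ})^2\: \prod_{i \in I} \frac{\theta^\row_i}{\rho_i}\: \prod_{j \in J} \frac{\theta^\col_j}{\ell_j} \:.
\eeq

\begin{Prp} \label{prpsmall}
As~$m \searrow 0$, the coefficients of~$m^{2K} P_m$ converge to those of a trigonometric polynomial~$Q$, and
\[ Q(\theta) = (-1)^K\, q(\theta) + \O\big( |\theta|^{2K+1} \big) \qquad \text{as~$\theta \rightarrow 0$}\:. \]
\end{Prp}
\begin{proof} Fix~$\theta$ near zero. Since~$\B_0$ has rank~$2K$, the function
\[ y \mapsto \det \big( 1 - \G(\theta)\, (y\, \B_0 + \mathcal{Y}) \big) \]
is a polynomial of degree at most~$2K$. Its coefficients depend continuously on the Hilbert-Schmidt operator~$\mathcal{Y}$.
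The determinant in~\eqref{Pdef} is obtained for~$y=1/m$ and~$\mathcal{Y}=\B_1+\O(m)$.
After multiplication by~$m^{2K}$, it thus converges to the coefficient of~$y^{2K}$ for~$\mathcal{Y}=\B_1$.
Convergence for all~$\theta$ near zero implies convergence of the coefficients in~\eqref{trig}.

Both~$\B_0$ and~$\B_1$ act on~$\C^N$. So the limit is the coefficient of~$y^{2K}$ in the finite determinant
\[ \det \big( 1 - \Delta\, (y\, \B_0 + \B_1) \big) \:,\qquad \Delta = \diag \Big( \frac{2 \tan(\theta_\nu/2)}{c_\nu} \Big) \:. \]
Every factor~$\B_0$ or~$\B_1$ comes with a factor~$\Delta$. Hence up to errors~$\O(|\theta|^{2K+1})$, we may omit~$\B_1$, replace~$\Delta$
by~$\diag(\theta_\nu/c_\nu)$ and drop the cosines in~\eqref{Pdef}. By~\eqref{S0},
\[ \det(1-y\, \Delta\, \B_0) = \det \big( 1 - y^2\, \Delta^\row\, T\, \Delta^\col\, T^* \big) \:. \]
According to the Cauchy-Binet formula, the coefficient of~$y^{2K}$ is
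\[ (-1)^K \sum_{\# I = \# J = K} (\det T_{IJ})^2\: \prod_{i \in I} \frac{\theta^\row_i}{R_i}\: \prod_{j \in J} \frac{\theta^\col_j}{C_j} \:. \]
Inserting~\eqref{Tmatrix} gives~$(-1)^K q(\theta)$.
\end{proof}

Writing~$\chi$ as the product of an $n \times K$-matrix and a $K \times p$-matrix, one sees that~$\det \chi_{IJ}$ is a function of~$I$ times a function of~$J$. Hence
\beq \label{qfactor}
q(\theta) = q_\row(\theta^\row)\: q_\col(\theta^\col) \:,
\eeq
where both factors are homogeneous of degree~$K$ and positive at~$c$.

\section{The Reconstruction Theorems} \label{secreconstruct}
\subsection{The Polynomial of a Stack}
For a stack, the set~$I$ in~\eqref{qdef} consists of all rows. Using the Cauchy-Binet formula again, we can choose
\[ q_\row = \prod_{i=1}^K \frac{\theta^\row_i}{\rho_i} \:,\qquad q_\col = \det \Lambda(\theta^\col) \qquad \text{with} \qquad
\Lambda(\xi) := \sum_{j=1}^p \frac{\xi_j}{\ell_j}\: \chi_j \chi_j^T \:. \]
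The monomials in~$q_\col$ correspond to the bases of~$\R^K$ formed of vectors~$\chi_j$.

\begin{Lemma} \label{lemmapoly} For every stack the following statements hold.
\begin{itemize}
\item[(i)] The polynomial~$q_\col$ is irreducible over~$\R$.
\item[(ii)] For~$\xi \in \R^p$, the degree of the polynomial~$y \mapsto q_\col(C+y \xi)$ is the rank of~$\Lambda(\xi)$. It is positive unless~$\xi=0$.
\item[(iii)] The ratios of the non-zero coefficients of~$q_\col$ generate the field~$\Q(h_2/h_1, \ldots, h_K/h_1)$.
\end{itemize}
\end{Lemma}
\begin{proof} (i) This is the usual argument for the basis polynomial of a connected matroid (cf.~\cite{cosw}). Suppose that~$q_\col$ is the product of
two polynomials of degrees~$K_1, K_2>0$. They are homogeneous. As~$q_\col$ has degree one in each variable, they depend on complementary sets~$J_1$ and~$J_2$ of variables.
So every basis contains exactly~$K_1$ vectors with index in~$J_1$ and~$K_2$ vectors with index in~$J_2$. Hence these two families of vectors span spaces of dimensions~$K_1$ and~$K_2$,
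where~$K_1+K_2=K$. This contradicts Lemma~\ref{lemmacomb}~(ii).

(ii) The matrix~$\Lambda(C) = \sum_j w_j\, \chi_j \chi_j^T$ is positive definite, so we can diagonalize~$\Lambda(\xi)$ relative to it. This gives the first claim.
The second follows from Lemma~\ref{lemmacomb}~(i).

(iii) The ratios clearly lie in the stated field. Conversely, let~$\K$ be the field which they generate, and call two columns equivalent if~$\ell_j/\ell_k \in \K$.
Fix a basis among the~$\chi_j$. If the basis vector~$\chi_k$ occurs in the expansion of another vector~$\chi_j$, then exchanging the two gives a second basis.
The coefficients of the two monomials have the ratio~$\ell_j/\ell_k$, up to a non-zero rational factor. Thus each~$\chi_j$ lies in the span of the basis vectors equivalent to it.
By Lemma~\ref{lemmacomb}~(ii) there is only one equivalence class. Finally, each~$h_i$ is of the form~$\ell_{j+1}-\ell_j$, where~$\ell_0=0$.
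\end{proof}

In the next proposition and below, primed quantities refer to the drum~$\M'$.

\begin{Prp} \label{prprigid}
Let~$\M$ be a thick stack of rank~$K$ with algebraically independent side parameters. Let~$\M'$ be a connected simple domain of the same rank and the same area.
Suppose that there is a linear isomorphism~$A : Z \rightarrow Z'$, defined over~$\Q$, such that
\[ A c = c' \qquad \text{and} \qquad q' \circ A = q \quad \text{on~$Z$}\:. \]
Then~$\M'$ is congruent to~$\M$.
\end{Prp}
\begin{proof} We proceed in five steps.

{\em{Step 1: $\M'$ is a stack with the same row areas.}}
The projection~$\theta \mapsto \theta^\col$ maps~$Z$ onto~$\R^p$. Hence~$q_\col$ is irreducible also as a polynomial on~$Z$.
By~\eqref{qfactor} it divides~$q'_\row \circ A$ or~$q'_\col \circ A$, and all three polynomials have degree~$K$.
The reflection~$u \leftrightarrow v$ interchanges the rows and columns of~$\M'$. So we may assume that on~$Z$,
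\beq \label{match}
q'_\col \circ A = \text{const}\: q_\col \:,\qquad q'_\row \circ A = \text{const}\: q_\row
\eeq
with non-zero constants.

If~$\xi \in Z$ and~$(A \xi)^\col=0$, then~$q_\col(C+y \xi^\col)$ does not depend on~$y$. Lemma~\ref{lemmapoly}~(ii) gives~$\xi^\col=0$.
Comparing the ranks of the maps~$\xi \mapsto (A\xi)^\col$ and~$\xi \mapsto \xi^\col$, we find that~$p' \geq p = 2K-1$.
On the other hand, $n' \geq K$ and~$n'+p' \leq 3K-1$ by Lemma~\ref{lemmacount}. Thus~$n'=K$ and~$p'=2K-1$, which means that~$\M'$ is a stack.
Moreover, the two maps have the same kernel. So there is an invertible rational $p \times p$-matrix~$X$ with~$(A \xi)^\col = X \xi^\col$, and
\beq \label{Xrel}
C' = XC \:,\qquad \det \Lambda'(X \xi) = \text{const}\: \det \Lambda(\xi) \quad \text{for all~$\xi \in \R^p$}\:.
\eeq

Both sides of the second equation in~\eqref{match} are now products of~$K$ linear forms. By unique factorization, we can relabel the rows of~$\M'$ in such a way
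that~$R'_i$ is a rational multiple of~$R_i$. The numbers~$R_i$ are linearly independent over~$\Q$, and~$\sum_i R_i' = |\M'| = |\M| = \sum_i R_i$. Hence~$R'_i=R_i$ for all~$i$.
Until Step~5, the labels of the strips of~$\M'$ need not reflect their geometric order.

{\em{Step 2: Separating heights from widths.}}
Let~$\K$ be the field generated over~$\Q$ by the ratios of the~$h_i$, and define~$\K'$ likewise.
Since~$X$ is rational, \eqref{Xrel} and Lemma~\ref{lemmapoly}~(iii) imply that~$\K'=\K$.
This field has transcendence degree~$K-1$, so the ratios~$h'_2/h'_1, \ldots, h'_K/h'_1$ are algebraically independent as well.
The~$\ell'_k$ are pairwise non-proportional linear forms in the~$h'_i$. A rational linear relation among their reciprocals is homogeneous and would thus be
an identity of rational functions, which is impossible in view of the poles. The same applies to the~$\ell_j$. We conclude that
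\beq \label{indep}
\text{each of the families~$(1/\ell_j)$ and~$(1/\ell'_k)$ is linearly independent over~$\Q$}\:.
\eeq

We next express the row areas through the column areas,
\[ R_i = \sum_j \chi_{ij}\, \frac{h_i}{\ell_j}\: C_j \:,\qquad R'_i = \sum_{k,j} \chi'_{ik}\, \frac{h'_i}{\ell'_k}\: X_{kj}\, C_j \:. \]
All coefficients lie in~$\K$, and the numbers~$C_j = w_j \ell_j$ are linearly independent over~$\K$. As~$R_i=R_i'$, we obtain
\beq \label{key}
\chi_{ij}\, \frac{h_i}{\ell_j} = \sum_k \chi'_{ik}\, \frac{h'_i}{\ell'_k}\: X_{kj} \qquad \text{for all~$i,j$}\:.
\eeq

{\em{Step 3: The patterns agree up to labeling.}}
For~$i \notin I_j$, the left side of~\eqref{key} vanishes. Then~\eqref{indep} yields~$\chi'_{ik} X_{kj}=0$ for all~$k$. In other words,
\beq \label{support}
X_{kj} \neq 0 \quad \Longrightarrow \quad I'_k \subset I_j \:.
\eeq
Multiplying~\eqref{key} by~$X^{-1}$ and arguing in the same way, we see that~$(X^{-1})_{jk} \neq 0$ implies~$I_j \subset I'_k$.
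The determinant of~$X^{-1}$ contains a non-zero term, so that~$\sum_j \# I_j \leq \sum_k \# I'_k$.
The determinant of~$X$ also contains a non-zero term, and we use it to relabel the columns of~$\M'$ such that~$X_{jj} \neq 0$ for all~$j$.
Then~$I'_j \subset I_j$ by~\eqref{support}, and the last inequality forces~$I'_j=I_j$. Thus~$\chi'=\chi$.

{\em{Step 4: The side parameters agree up to a boost.}}
The right side of the second equation in~\eqref{Xrel} is affine in~$\xi_j$. By Lemma~\ref{lemmapoly}~(ii) for~$\M'$, the matrix
\[ \Lambda'(X e_j) = \sum_{k \,:\, I_k \subset I_j} \frac{X_{kj}}{\ell'_k}\: \chi_k \chi_k^T \]
has rank at most one. Let~$j$ be a minor column of~$\M$. Then the vectors~$\chi_k$ in this sum are linearly independent by Lemma~\ref{lemmacomb}~(iv),
so the rank is the number of non-zero coefficients. Hence~$X_{kj}=0$ for~$k \neq j$, and~\eqref{key} shows that~$h'_i/h_i$ is constant on~$I_j$.
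Since~$\M$ is thick, any two consecutive rows meet a common minor column. So~$h'_i/h_i$ does not depend on~$i$.

After a boost of~$\M'$, which changes neither~$c'$ nor~\eqref{key}, we have~$h'=h$ and~$\ell'=\ell$.
Now~\eqref{key} and~\eqref{indep} give~$\chi_{ik}\, (X_{kj}-\delta_{kj})=0$ for all~$i,j,k$. Thus~$X$ is the identity, $C'=C$ and~$w'=w$.

{\em{Step 5: The order of the strips.}}
By Lemma~\ref{lemmacomb}~(iii), the sets~$I_j$ determine which columns are neighbors, both in~$\M$ and in~$\M'$.
Hence the geometric order of the columns of~$\M'$ is that of~$\M$ or its reverse. Applying the reflection~$(u,v) \mapsto (-u,-v)$ if necessary, we can assume the former.
The rows of a stack are ordered by the first column which they meet, so their orders agree as well. Therefore~$\M'$ is a translate of~$\M$.
\end{proof}

\subsection{Hearing a Stack}
We begin the proof of Theorem~\ref{thmstack} with its first statement.
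Let~$\M$ be a thick stack of rank~$K$ with algebraically independent side parameters. A relation
\[ 0 = \sum_i \xi_i R_i + \sum_j \eta_j C_j = \sum_{i,j} \chi_{ij}\, (\xi_i+\eta_j)\, h_i w_j \]
with rational coefficients implies that~$\xi_i+\eta_j=0$ whenever~$\chi_{ij}=1$. By connectedness, it is a multiple of the relation defining~$Z$.
Thus evaluation at~$c$ is an isomorphism from the rational linear forms on~$Z$ to the space
\[ W := \Span_\Q (c_1, \ldots, c_N) \subset \R \:,\qquad \dim_\Q W = 3K-2 \:. \]
Restricting~\eqref{trig} to~$Z$ and collecting terms, we write
\[ P_m|_Z = \sum_\omega p_\omega(m)\: e^{i \omega} \]
with finitely many distinct rational linear forms~$\omega$ on~$Z$. We call~$\omega$ a {\em{frequency}} if its coefficient is non-zero.

\begin{Lemma} \label{lemmaspan}
For all but countably many~$m>0$, the frequencies of~$P_m|_Z$ span the dual space of~$Z$.
\end{Lemma}
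\begin{proof} We first consider the limit~$Q$ in Proposition~\ref{prpsmall}. Suppose that all frequencies of~$Q|_Z$ vanish at~$\xi \in Z$.
Then the derivative of~$Q|_Z$ in the direction~$\xi$ vanishes identically, and so does that of its lowest order term. Hence
\[ y \mapsto q(c+y \xi) = q_\row(R+y \xi^\row)\: q_\col(C+y \xi^\col) \]
is a non-zero constant, and both factors are constant. For the first factor this means~$\xi^\row=0$. For the second, Lemma~\ref{lemmapoly}~(ii) gives~$\xi^\col=0$.
So the frequencies of~$Q|_Z$ span the dual space. For each of them, $m^{2K} p_\omega(m)$ has a non-zero limit as~$m \searrow 0$.
Being analytic, $p_\omega$ has only countably many zeros.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmstack}]
Let~$\mathscr{F}$ be the set of congruence classes of connected simple domains all of whose strip areas lie in~$W$.
There are countably many patterns, so~$\mathscr{F}$ is countable by Lemma~\ref{lemmasinkhorn}.
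By Corollary~\ref{corallmass}, a member of~$\mathscr{F}$ is isospectral to~$\M$ either for all masses or for only countably many.
We exclude the masses arising in the second case, together with the exceptional masses of Lemma~\ref{lemmaspan}. These form a countable set.

Let~$m>0$ be any other mass, and let~$\M'$ be a drum with~$\sigma_0(\M')=\sigma_0(\M)$ and~$\sigma_m(\M')=\sigma_m(\M)$.
By Lemma~\ref{lemmasimple}, it is a simple domain of rank~$K$, and it has the same area as~$\M$.
Let~$k$ be its number of components and~$W'$ the rational span of the strip areas of all components.
Each component satisfies the bound of Lemma~\ref{lemmacount}, and its strip areas obey at least one relation. Hence
\[ \dim_\Q W' \leq 3K - 2k \:. \]
The numbers~$\omega(c)$ are distinct for distinct~$\omega$, so there are no cancellations in the exponential sum
\[ P_m(mzc) = \sum_\omega p_\omega(m)\: e^{i m z\, \omega(c)} \:. \]
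By Corollary~\ref{corsecular}, this sum coincides with an exponential sum whose exponents lie in~$imz\, W'$.
Thus~$\omega(c) \in W'$ for every frequency~$\omega$, and Lemma~\ref{lemmaspan} gives~$W \subset W'$.
Comparing dimensions, we conclude that~$k=1$, $W'=W$ and~$\dim Z' = 3K-2$.

In particular, $\M'$ belongs to~$\mathscr{F}$. By our choice of~$m$, it is isospectral to~$\M$ for all masses.
Moreover, evaluation at~$c'$ is an isomorphism from the rational linear forms on~$Z'$ to~$W$. Composing it with the inverse of the evaluation at~$c$
and dualizing, we obtain an isomorphism~$A : Z \rightarrow Z'$, defined over~$\Q$, with~$Ac=c'$.
For every mass~$m'>0$, Corollary~\ref{corsecular} states that~$P'_{m'} \circ A$ and~$P_{m'}$ agree on the line~$\R c$.
Distinct rational forms on~$Z$ remain distinct on this line. Hence
\[ P'_{m'} \circ A = P_{m'} \qquad \text{on~$Z$}\:. \]
We multiply by~$(m')^{2K}$ and let~$m' \searrow 0$. Proposition~\ref{prpsmall} yields~$Q' \circ A = Q$ on~$Z$, and the terms of
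degree~$2K$ give~$q' \circ A = q$. By Proposition~\ref{prprigid}, $\M'$ is congruent to~$\M$. This proves the first statement.

For the second statement, fix~$m>0$ and the pattern of a thick stack. The side parameters of the $m$-audible stacks form a Borel set
by Lemma~\ref{lemmaGdelta} below, whose proof is independent of the present one. Almost every choice of side parameters is algebraically independent.
For such a choice, the first statement and~\eqref{scale} show that~$\tau \M$ is $m$-audible for all but countably many~$\tau>0$.
Fubini's theorem concludes the proof.
\end{proof}

\subsection{Hearing a Generic Drum}
For two drums we set
\[ d(\M, \M') = \inf_\Phi\, |\M \triangle \Phi(\M')| \:, \]
where~$\Phi$ runs over the isometries of~$\R^{1,1}$. Isometries preserve areas, so~$d$ is continuous in both arguments.
It vanishes only for congruent drums. To see this, we may assume that the drums are non-empty. If~$\Phi$ leaves every compact set, then either its boost
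diverges, so that one of the two projections of~$\Phi(\M')$ shrinks to length zero, or its translation diverges. In both cases~$|\M \cap \Phi(\M')| \rightarrow 0$.
Hence if the infimum is zero, it is attained, and Lemma~\ref{lemmacompact} gives~$\M=\Phi(\M')$.

\begin{Lemma} \label{lemmaGdelta}
The $m$-audible drums form a $G_\delta$-subset of~$\Drums(D)$.
\end{Lemma}
\begin{proof} Let~$D_1 \subset D_2 \subset \cdots$ be causal diamonds which exhaust~$\R^{1,1}$. Denote by~$Y_k$ the set of all~$\M \in \Drums(D)$
for which there is~$\M' \in \Drums(D_k)$ with
\[ \sigma_0(\M')=\sigma_0(\M)\:,\qquad \sigma_m(\M')=\sigma_m(\M) \qquad \text{and} \qquad d(\M,\M') \geq \frac{1}{k} \:. \]
By~\eqref{cont} and the min-max principle, each eigenvalue is a continuous function of the drum. So these conditions define a closed subset of the
compact space~$\Drums(D) \times \Drums(D_k)$, and its projection~$Y_k$ is closed. A drum is $m$-audible if and only if it lies in none of the sets~$Y_k$.
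\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmgeneric}]
Let~$\M$ be one of the stacks in Lemma~\ref{lemmadense}. By Theorem~\ref{thmstack} and~\eqref{scale}, there are factors~$\tau$ arbitrarily close to one for which~$\tau \M$
is $m$-audible and contained in~$D$. Hence the $m$-audible drums are dense, and Lemma~\ref{lemmaGdelta} gives the first claim.

Let~$U_k$ be the set of drums in~$\Drums(D)$ which contain a compact connected set whose projection to the $u$-axis has length greater than~$u_*-1/k$.
It is dense by Lemma~\ref{lemmadense}. It is also open. Indeed, every point of a drum~$\M$ has a neighborhood which lies in the future of one open subset of~$\M$
and in the past of another. Every drum sufficiently close to~$\M$ meets both subsets and therefore contains the neighborhood. So compact subsets of~$\M$ persist under small
perturbations. Since different components have disjoint projections, a drum lying in all~$U_k$ has a component which projects onto~$(0,u_*)$, and it has no other component.
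By Baire's theorem, the connected $m$-audible drums thus contain a dense $G_\delta$-set.

To see that they form a $G_\delta$-set themselves, we repeat the argument without fixing the projection. Let~$U'_k$ be the set of drums~$\M$ which contain
a compact connected set of area greater than~$|\M|-1/k$. This set is open by the persistence just shown.
Every connected drum lies in all~$U'_k$, whereas a drum with two components does not lie in~$U'_k$ for large~$k$. So the connected drums form a $G_\delta$-set.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corstable}]
Part~(i) follows from Corollary~\ref{corallmass}, which gives equality of the spectra for the masses~$0$ and~$m$.
If~(ii) were false, there would be drums~$\M'_k \in \Drums(D)$ whose eigenvalues for both masses converge to those of~$\M$, while~$d(\M, \M'_k)$ stays bounded away from zero.
By Lemma~\ref{lemmacompact}, a subsequence converges to a drum~$\M'$. By~\eqref{cont}, it has the same two spectra as~$\M$, but~$d(\M,\M')>0$.
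This contradicts the $m$-audibility of~$\M$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bg}
F.~Barra and P.~Gaspard, \emph{On the level spacing distribution in quantum graphs}, J. Statist. Phys. \textbf{101} (2000), 283--319.

\bibitem{borg}
G.~Borg, \emph{Eine Umkehrung der Sturm-Liouvilleschen Eigenwertaufgabe}, Acta Math. \textbf{78} (1946), 1--96.

\bibitem{cosw}
Y.-B.~Choe, J.G.~Oxley, A.D.~Sokal, and D.G.~Wagner, \emph{Homogeneous multivariate polynomials with the half-plane property}, Adv. in Appl. Math. \textbf{32} (2004), 88--187.

\bibitem{cdv}
Y.~Colin de Verdi\`ere, \emph{Semi-classical measures on quantum graphs and the Gau{\ss} map of the determinant manifold}, arXiv:1311.5449, Ann. Henri Poincar\'e \textbf{16} (2015), 347--364.

\bibitem{dw}
N.V.~Dang and M.~Wrochna, \emph{Complex powers of the wave operator and the spectral action on Lorentzian scattering spaces}, J. Eur. Math. Soc. \textbf{27} (2025).

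\bibitem{drum}
F.~Finster and O.~M\"uller, \emph{Lorentzian spectral geometry for globally hyperbolic surfaces}, arXiv:1411.3578, Adv. Theor. Math. Phys. \textbf{20} (2016), 751--820.

\bibitem{finite}
F.~Finster and M.~Reintjes, \emph{A non-perturbative construction of the fermionic projector on globally hyperbolic manifolds I -- Space-times of finite lifetime}, arXiv:1301.5420, Adv. Theor. Math. Phys. \textbf{19} (2015), 761--803.

\bibitem{gww}
C.~Gordon, D.~Webb, and S.~Wolpert, \emph{Isospectral plane domains and surfaces via Riemannian orbifolds}, Invent. Math. \textbf{110} (1992), 1--22.

\bibitem{gtt}
S.J.~Gortler, L.~Theran, and D.P.~Thurston, \emph{Generic unlabeled global rigidity}, Forum Math. Sigma \textbf{7} (2019), e21.

\bibitem{gs}
B.~Gutkin and U.~Smilansky, \emph{Can one hear the shape of a graph?}, arXiv:nlin/0105020, J. Phys. A \textbf{34} (2001), 6061--6068.

\bibitem{jy}
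J.Y.L.~Jones and Y.K.~Yazdi, \emph{Spectral density of the causal propagator}, arXiv:2606.00311 (2026).

\bibitem{kac}
M.~Kac, \emph{Can one hear the shape of a drum?}, Amer. Math. Monthly \textbf{73} (1966), no.~4, part~II, 1--23.

\bibitem{simon}
B.~Simon, \emph{Trace Ideals and Their Applications}, second ed., Mathematical Surveys and Monographs, vol.~120, American Mathematical Society, Providence, RI, 2005.

\bibitem{sinkhorn}
R.~Sinkhorn, \emph{Diagonal equivalence to matrices with prescribed row and column sums}, Amer. Math. Monthly \textbf{74} (1967), 402--405.

\bibitem{sz}
A.~Strohmaier and S.~Zelditch, \emph{A Gutzwiller trace formula for stationary space-times}, arXiv:1808.08425, Adv. Math. \textbf{376} (2021), 107434.

\bibitem{wolpert}
S.~Wolpert, \emph{The length spectra as moduli for compact Riemann surfaces}, Ann. of Math. (2) \textbf{109} (1979), 323--351.

\bibitem{ylk}
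Y.K.~Yazdi, M.~Letizia, and A.~Kempf, \emph{Lorentzian spectral geometry with causal sets}, arXiv:2008.02291, Classical Quantum Gravity \textbf{38} (2021), 015011.

\bibitem{zelditch}
S.~Zelditch, \emph{Inverse spectral problem for analytic domains, II: $\Z_2$-symmetric domains}, Ann. of Math. (2) \textbf{170} (2009), 205--269.

\end{thebibliography}

\end{document}
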